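\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\mult}{mult}

\title{One-dimensional Chern-Simons theory without a polarization\\ and the $\hat{A}$ genus}
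\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gwilliam and Grady showed that the effective action of one-dimensional Chern-Simons theory with a cotangent target is the logarithm of the $\hat A$ class. We remove the hypothesis that the target be a cotangent bundle. For any curved $L_\infty$ algebra with a nondegenerate invariant pairing of degree $-2$, and any Fedosov quantization of it, we sum the Feynman diagrams of all loop orders up to homotopy. The result is a closed formula in the $\hat A$ class and the periods of the quantization. Neither $\hbar$ nor an equivariant parameter is inverted, so the formula refines the algebraic index theorem and remains meaningful for derived and stacky targets. We also show that a quantization need not exist, and that no such formula can hold in negative cyclic homology over $\CC[[\hbar]]$.
\end{abstract}

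\tableofcontents

\section{Introduction}

Quantum mechanics on a circle has long been a source of index theorems, and Costello's formalism \cite{Cos1} allows one to turn its Feynman diagrams into proofs. Gwilliam and Grady \cite{GG} did so for one-dimensional Chern-Simons theory. The classical theory makes sense for any curved $L_\infty$ algebra $\fh$ with a nondegenerate invariant pairing of degree $-2$, that is, for any formal derived symplectic space $B\fh$. They quantized it for $\fh=\fg\oplus\fg^\vee[-2]$, where $B\fh=T^*B\fg$. In that case a scaling symmetry forbids diagrams with more than one loop, and the remaining diagrams add up to $\log\hat A$. Their answer lies in Hodge cohomology and is valid over $\CC[[\hbar]]$.

Without a polarization, every loop order contributes. Grady, Li and Li \cite{GLL} and Gui, Li and Xu \cite{GLX} dealt with the higher loops for ordinary symplectic manifolds, and recovered the algebraic index theorem of Fedosov \cite{Fed} and Nest-Tsygan \cite{NT}. They introduce an equivariant parameter $u$ for rotation of the circle, and invert both $u$ and $\hbar$. For derived targets this loses a great deal. If $\fg$ is an $L_\infty$ algebra over $\CC$ and $k>0$, then $u^k\ch_k(B\fg)$ is the coboundary of a Chern-Simons form, so the classes computed in \cite{GG} all disappear. Our goal is a theorem that keeps these classes and needs no polarization.

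The argument has two stages:
\begin{enumerate}
\item[(1)] we prove an equivariant index theorem in which only $\hbar/u$, and not $1/u$, is allowed as a coefficient;
\item[(2)] we use the symplectic form to remove $u$ from the result altogether.
\end{enumerate}
Part I constructs the theory, and Part II carries out these two stages.

We need some notation, explained fully in Section \ref{sec:defining}. Let $\fh$ be defined over a commutative dg algebra $(R,d_R)$. Its brackets are encoded by a function $S$ of degree one on $\fh[1]$. Let $\Omega=\Omega^{-*}(B\fh)$ be the negatively graded forms, with internal differential $\cQ$, de Rham differential $d$ and symplectic form $\omega$. Let $\Lambda$ be contraction with the Poisson bivector. Then $\Delta=[d,\Lambda]$ is a BV Laplacian (written $L_\pi$ in \cite{GG}), and we denote its bracket by $(-,-)$.

A \emph{quantization} is a series $\gamma=S+\hbar S_1+\hbar^2S_2+\cdots$ whose curvature for the Moyal product is constant:
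\[
d_R\gamma+\hbar^{-1}\gamma\star\gamma=\theta_0+\hbar\theta_1+\hbar^2\vartheta,\qquad \theta_0,\theta_1\in R,\quad \vartheta\in R[[\hbar]].
\]
We call these constants the \emph{periods}. The condition says exactly that the interaction defined by $\gamma$ solves the quantum master equation. The effective action on harmonic fields is then $-dS+\hbar\log Z$, where the \emph{partition function} $Z\in\Omega[[\hbar]]$ is a sum over graphs of all loop orders. We also allow $S_1,S_2,\dots$ to take values in $\End E$, for a finite-dimensional graded vector space $E$, which amounts to inserting a Wilson loop. Put $\ch=\tr e^{-dS_1}$.

\begin{theorem}\label{thm:main}
For every $\fh$ and every quantization $\gamma$, the partition function $Z$ is cohomologous in $(\Omega[[\hbar]],\,\cQ+\hbar\Delta)$ to
\begin{equation}\label{eq:A}
\bA=\sum_{m,k\ge0}\frac{(-1)^m}{m!\,k!\,(m+k)!}\;\vartheta^k\,\omega^{m+k}\,\Lambda^m\big(\hat A\cdot\ch\big).
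\end{equation}
Modulo $\hbar$, the form $\bA$ represents the class of $\hat A\cdot \ch$ in $H^0(\Omega,\cQ)$. If $E=\CC$, then moreover
\begin{itemize}
\item the effective action on harmonic fields is homotopic to $-dS+\hbar\log\bA$, through solutions of the quantum master equation, and
\item the global quantum observables on $S^1$ are quasi-isomorphic, compatibly with the class of the unit, to
\[
\big(\Omega^{-*}(B\fh)[[\hbar]],\ \cQ+\hbar\Delta+\hbar(\log\bA,-)\big).
\]
\end{itemize}
\end{theorem}

The parameter $\hbar$ enters $\bA$ only through $\vartheta$. Over $R=\CC$ we have $\vartheta=0$ for degree reasons. Hence \emph{every quantization of a finite-dimensional cyclic $L_\infty$ algebra is one-loop exact up to homotopy, and for $S_1=0$ its one-loop term represents $\log\hat A$}. For a cotangent target with $\gamma=S$ we have $\Lambda\hat A=0$ and $\bA=\hat A$, which is the theorem of \cite{GG}. In general the terms containing $\omega$ cannot be dropped, because $\Delta\hat A$ need not vanish (Remark \ref{rmk:wheeling}).

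We deduce Theorem \ref{thm:main} from an equivariant statement, which does not require that a quantization exist. Call $\gamma$ \emph{admissible} if its curvature is constant modulo $\hbar^2$; the classical action $\gamma=S$ always is. An admissible $\gamma$ has an equivariant partition function $Z^{eq}$, in which the remaining curvature appears as an extra vertex. Let $u$ and $t$ be variables of degrees $2$ and $-2$, and put $\hbar=ut$.

\begin{theorem}\label{thm:eq}
For every $\fh$ and every admissible $\gamma$, the series $Z^{eq}$ lies in $\Omega[[u,t]]$, and $e^{t\Lambda}Z^{eq}$ is cohomologous to $\hat A\cdot\ch$ in $(\Omega[[u,t]],\,\cQ+ud)$. If $\gamma$ is a quantization, then $Z^{eq}=e^{-t\vartheta}Z$, so that
\[
[\,e^{t\Lambda}Z\,]=[\,e^{t\vartheta}\hat A\cdot\ch\,]\in H^0(\Omega[[u,t]],\,\cQ+ud).
\]
\end{theorem}

Both theorems hold for sheaves of $L_\infty$ algebras as well, since the primitives we construct glue (Appendix \ref{app}). They therefore apply to smooth and holomorphic symplectic manifolds.

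For cotangent targets, \cite{GG} also shows that a quantization always exists, and gives a formula in negative cyclic homology over $\CC[[\hbar]]$. Both statements fail in general.

\begin{theorem}\label{thm:sharp}
Let $R=\CC$ and $E=\CC$.
\begin{enumerate}
\item[(1)] There is an algebra $\fh$ of dimension $14$, whose only nonzero bracket is $\ell_4$, that has no quantization.
\item[(2)] There is an algebra $\fh$ of dimension $4$ with two quantizations, both having $S_1=0$ and zero periods, whose partition functions are not cohomologous in $(\Omega[[\hbar,u]],\,\cQ+\hbar\Delta+ud)$.
\end{enumerate}
\end{theorem}

By (2), no formula in terms of $\hat A$, $\ch$ and the periods is valid over $\CC[[\hbar,u]]$. Such a formula appears once we either set $u=0$ or adjoin $\hbar/u$.

\subsection{The results as seen from index theory}

After $u$ and $t$ are inverted, Theorem \ref{thm:eq} becomes the algebraic index formula, in the matrix-valued form treated in \cite{GLX}. Earlier proofs of that formula are in \cite{Fed,NT,BNT,FFS}. Engeli \cite{Eng} and Amabel \cite{Ama} proved versions for supermanifolds, and \cite{DR,CFW} treat Poisson manifolds by means of formality. For a compact smooth symplectic manifold, the number $\mathrm{Tr}(1)$ is of course known from these works. What we add is the refinement of the coefficient ring, for arbitrary differential graded targets. The statements of the strength of Theorem \ref{thm:main} that we know of are for cotangent bundles: see \cite{GG}, and Costello's formulation in \cite[\S2]{Cos2} of the theorem of Bressler, Nest and Tsygan.

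The obstruction behind Theorem \ref{thm:sharp}(1) is the first Rozansky-Witten class. Its role in quantizing holomorphic symplectic manifolds was explained by Bressler, Gorokhovsky, Nest and Tsygan \cite{BGNT}. Pridham \cite{Pri} proved that unshifted derived symplectic stacks always have \emph{curved} quantizations. Our example is an explicit one in which the curvature of $\gamma$ cannot be removed.

\subsection{The results as seen from quantum field theory}

The field theory in Part I is not new. The configuration space integrals go back to Feigin, Felder and Shoikhet \cite{FFS}, the link between Fedosov's equation and the master equation is due to \cite{GLL}, and the sum over wheels is that of \cite{GG}. We include proofs to fix conventions.

In Part II we view the Taylor coefficients of $\gamma$ as a connection on $B\fh$, much as Kontsevich \cite{Kon} does for Rozansky-Witten theory. The partition function then comes from a cocycle in a Weil algebra, graded by loop order. Cartan's transgression \cite{Car} makes the higher loops exact. The first new point is an inequality showing that the transgression forms involve $1/u$ only through $\hbar/u$. The second is that setting $u=0$, which seems impossible once $\hbar/u$ has been adjoined, can still be done by replacing $\hbar/u$ with $\omega$. This uses the commutation relations of symplectic Hodge theory \cite{Bry,Yan}.

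\begin{remark}
The word ``quantization'' always has the meaning given above, which covers the quantizations used in \cite{GG,GLL,GLX}. We make no claim about BV theories whose bare interaction has another form, such as one containing a Hamiltonian.
\end{remark}

\part{The theory with a general target}

In this part we define the theory and write its partition function as an explicit sum of integrals. Formulas are written as if the spaces $V$ and $E$ below were concentrated in degree zero. Appendix \ref{app} explains why they hold in general with the Koszul rule of signs.

\section{Defining the theory}\label{sec:defining}

\subsection{The target}

Let $(R,d_R)$ be a commutative dg algebra over $\CC$, and let $V$ be a finite-dimensional graded vector space with a symplectic form of degree zero. Choose linear coordinates $x^i$, and write $\omega_{ij}$ for the form and $\pi^{ij}$ for its inverse, so that $\pi^{ij}\omega_{jk}=\delta^i_k$. Put $\cO=R[[x]]$ and $\Pi=\pi^{ij}\partial_i\otimes\partial_j$. The Poisson bracket and the Moyal product are
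\[
\{g,g'\}=\mult\,\Pi(g\otimes g'),\qquad g\star g'=\mult\, e^{\hbar\Pi/2}(g\otimes g').
\]
A curved $L_\infty$ structure on $\fh=R\otimes V[-1]$ that preserves the pairing is given by an element $S\in\cO$ of degree one such that $d_RS+\frac12\{S,S\}$ lies in $R$. Its Chevalley-Eilenberg differential is $d_R+\{S,-\}$.

The forms on $B\fh$ are $\Omega=R[[x,\psi]]$, where $\psi^i=dx^i$ has degree $|x^i|-1$. Writing $\iota_i=\partial/\partial\psi^i$, we set
\begin{gather*}
d=\psi^i\partial_i,\qquad \Lambda=\tfrac12\pi^{ij}\iota_i\iota_j,\qquad \Delta=\pi^{ij}\partial_i\iota_j,\qquad \omega=\tfrac12\omega_{ij}\psi^i\psi^j,\\
\cQ=d_R+\pi^{ij}\big((\partial_iS)\,\partial_j-d(\partial_iS)\,\iota_j\big).
\end{gather*}
Thus $\cQ$ is the extension of the Chevalley-Eilenberg differential that anticommutes with $d$. We have the graded commutators
\begin{equation}\label{eq:rel}
[d,\Lambda]=\Delta,\qquad[\Delta,\omega]=d,\qquad[\Delta,\Lambda]=[d,\omega]=0,\qquad[\cQ,\omega]=[\cQ,\Lambda]=0 .
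\end{equation}
The first four are immediate from the definitions and $[d,\iota_i]=\partial_i$. Next, $\cQ\omega=\pm d^2S=0$. Finally, $[\iota_k,\cQ]=-\pi^{ij}(\partial_i\partial_kS)\iota_j$ is an infinitesimal symplectic rotation of the $\iota_j$, and so it preserves $\Lambda$.

For even $H$, the Leibniz rule gives
\begin{equation}\label{eq:conj}
e^{-H}\Delta\, e^{H}=\Delta+\pi^{ij}\big((\partial_iH)\iota_j+(\iota_jH)\partial_i\big)+\Delta H+\pi^{ij}\,\partial_iH\,\iota_jH .
\end{equation}
Take $H=-dS/\hbar$. Since $\Delta dS=0$ and $\pi^{ij}d(\partial_iS)\,\partial_jS=\frac12d\{S,S\}$, we obtain
\begin{equation}\label{eq:conjS}
e^{dS/\hbar}(d_R+\hbar\Delta)\,e^{-dS/\hbar}=\cQ+\hbar\Delta .
\end{equation}

For a matrix $M$ with even entries, put
\[
\hat A(M)=\exp\Big(\frac12\tr\log\frac{M/2}{\sinh(M/2)}\Big).
\]
The Atiyah class of $B\fh$ is the matrix $\At^i_j=\pi^{il}\,d(\partial_l\partial_jS)$, and we write $\hat A=\hat A(\At)\in\Omega$. We omit the usual factors of $2\pi\sqrt{-1}$. For $T^*B\fg$ the matrix $\At$ is block triangular, with the Atiyah classes of $B\fg$ and its dual on the diagonal. So $\hat A$ is then the class $\hat A(\fg)$ of \cite{GG}.

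\subsection{Quantizations}

Fix a finite-dimensional graded vector space $E$.

\begin{definition}
Let $\gamma=S+\sum_{r\ge1}\hbar^rS_r$, with each $S_r\in\cO\otimes\End E$ of degree one. Its \emph{curvature} is $F=d_R\gamma+\hbar^{-1}\gamma\star\gamma$. We call $\gamma$ \emph{admissible} if
\[
F=\theta_0+\hbar\theta_1+\hbar^2F'\qquad\text{with }\theta_0,\theta_1\in R .
\]
We call it a \emph{quantization} if also $F'\in R[[\hbar]]$, and then we write $\vartheta=F'$.
\end{definition}

The Bianchi identity $d_RF=-\hbar^{-1}[\gamma,F]_\star$ shows that $\theta_0$, $\theta_1$ and $\vartheta$ are closed.

\begin{example}\label{ex:classical}
For $E=\CC$, the series $\gamma=S$ is admissible, with
\[
F'=\Theta+O(\hbar^2),\qquad\Theta=\tfrac1{48}\mult\,\Pi^3(S\otimes S).
\]
The function $\Theta$ is the weight of the theta graph. If $\fh=\fg\oplus\fg^\vee[-2]$, then $S$ is linear along the cotangent fibers, so $F'=0$ and $S$ is a quantization. If $S$ is at most cubic, then $F'=\Theta$ is constant and $S$ is again a quantization. Fedosov's connections \cite{Fed} supply quantizations of smooth symplectic manifolds.
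\end{example}

\section{Running the renormalization group flow}

\subsection{Correlators and a Ward identity}

Let $S^1=\RR/\ZZ$ have coordinate $\tau$ and heat kernel $K_L$, with $K_0=\delta$ and $K_\infty=1$. For $0\le\epsilon<L\le\infty$, the propagator $P_\epsilon^L$ is the odd function with derivative $K_\epsilon-K_L$. It is bounded by $\frac12$, and it tends pointwise to $P_0^L$ as $\epsilon\to0$. The function $P_0^L$ jumps from $-\frac12$ to $\frac12$ at $\tau=0$, and $P_0^\infty=\frac12-\tau$ on $(0,1)$.

Let $C$ be a graded commutative algebra, and let $y^i$ be a second copy of the coordinates on $V$. Suppose that $g_1,\dots,g_k\in C[[y,\hbar]]\otimes\End E$ depend smoothly on $\tau$. With $P=P_0^L$, define
\[
\langle g_1,\dots,g_k\rangle=\int_{[0,1)^k}\tr\,\mult_\tau\,
e^{\hbar\sum_{m<n}P(\tau_m-\tau_n)\Pi_{mn}}\big(g_1(\tau_1)\otimes\cdots\otimes g_k(\tau_k)\big)\Big|_{y=0}d^k\tau .
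\]
Here $\Pi_{mn}$ differentiates the $m$th and $n$th factors in $y$, and $\mult_\tau$ multiplies the factors in order of decreasing $\tau$. The correlator is graded symmetric, because $P$ and $\pi$ are both antisymmetric. For even $H$ we write $\langle g,e^H\rangle=\sum_k\frac1{k!}\langle g,H,\dots,H\rangle$, and similarly with any number of extra insertions. The empty correlator is $\tr 1$. Identities involving $e^H$ are meant order by order in $H$.

\begin{lemma}\label{lem:ward}
Let $\dot g=\partial g/\partial\tau$, and let a subscript $K_L$ denote an extra factor $K_L(\tau_1-\tau_2)$ in the integrand. Then
\[
\hbar\,\pi^{ij}\Big\langle\frac{\partial g}{\partial y^i},\frac{\partial H}{\partial y^j},e^H\Big\rangle_{K_L}
=\langle\dot g,e^H\rangle+\langle[g,H]_\star,e^H\rangle .
\]
\end{lemma}

\begin{proof}
Fix distinct positions $\tau_n$ for the copies of $H$, and consider the integrand of $\langle g,e^H\rangle$ as a function of the position $\tau_0$ of $g$. By cyclicity of the trace it is a function on the circle, smooth away from the $\tau_n$. So the integral of its derivative and the sum of its jumps add up to zero.

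The derivative either replaces $g$ by $\dot g$ or inserts $-\hbar\sum_nK_L(\tau_0-\tau_n)\Pi_{0n}$. As $\tau_0\to\tau_n$ from above, $P\to\frac12$ and the two insertions merge into $g\star H$. From below they merge into $H\star g$. In both cases the Leibniz rule turns their contractions with the other insertions into contractions of the product. Now integrate over the $\tau_n$.
\end{proof}

Give the term $\hbar^ry^I$ of a series $g$, and also its coefficient, the \emph{weight} $2r+|I|-2$. Then $\hbar^{-1}g\star g'$ adds weights. We write $g_{(w)}$, $g_+$ and $g_{>0}$ for the parts of $g$ of weight $w$, of weight $\ge0$ and of weight $>0$.

\begin{lemma}\label{lem:count}
Let $L=\infty$, and let $g$ be even, independent of $\tau$, and scalar modulo $\hbar$.
\begin{enumerate}
\item[(1)] We have $\langle e^{-g/\hbar}\rangle=e^{-g_{(-2)}/\hbar}\langle e^{-g_+/\hbar}\rangle$.
\item[(2)] A monomial of weight $w$ in the coefficients of $g$ occurs in $\langle e^{-g_+/\hbar}\rangle$ only if $w$ is even, and then with the factor $\hbar^{w/2}$.
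\item[(3)] If $g_{(0)}=\frac12M_{ij}y^iy^j+\hbar N$, then the weight zero part of $\langle e^{-g_+/\hbar}\rangle$ is $\hat A(\mathsf M)\tr e^{-N}$, where $\mathsf M^i_j=\pi^{il}M_{lj}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $g_{(-2)}$ is a scalar constant and factors out. The term $g_{(-1)}$ is scalar and linear in $y$. An insertion of it depends on its position through a single factor $P$, and $\int P=0$. This proves (1).

A graph whose vertices are the terms $\hbar^{r_m}y^{I_m}$ has $\frac12\sum|I_m|$ edges. It therefore carries $\hbar$ to the power $\sum(r_m+\frac12|I_m|-1)=w/2$, which proves (2).

In (3) the constant matrix $N$ contributes the factor $\tr e^{-N}$, and the remaining connected graphs are wheels. The Fourier coefficients of $P$ are $(2\pi n\sqrt{-1})^{-1}$ for $n\neq0$, so the wheels sum to
\[
\sum_{k\ge2}\frac{(-1)^k}{2k}\tr(\mathsf M^k)\sum_{n\ne0}(2\pi n\sqrt{-1})^{-k}
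=-\frac12\sum_{n\ge1}\tr\log\Big(1+\frac{\mathsf M^2}{4\pi^2n^2}\Big).
\]
By the product formula for $\sinh$, this is $\log\hat A(\mathsf M)$.
\end{proof}

\begin{definition}
For admissible $\gamma$, and with $L=\infty$, set
\[
Z=\Big\langle\exp\Big(-\frac1\hbar\,(d\gamma)(x+y)_+\Big)\Big\rangle,\qquad
Z^{eq}=\Big\langle\exp\Big(-\frac1\hbar\Big(d\gamma+\frac{\hbar^2}{u}F'\Big)(x+y)_+\Big)\Big\rangle .
\]
\end{definition}

Each vertex of $Z$ is a $d$-closed one-form, so the sum converges and $dZ=0$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:oneloop}
Z\in\Omega[[\hbar]],\qquad Z\equiv\hat A\cdot\ch\pmod\hbar .
\end{equation}
For a quantization, the constant $\vartheta$ factors out of $Z^{eq}$ and gives $Z^{eq}=e^{-t\vartheta}Z$.

\subsection{The quantum master equation}

For the rest of this section $E=\CC$. The fields are $\cE=\Omega^*(S^1)\otimes V$, and $\phi^i(\tau)$ and $\psi^i(\tau)$ denote their zero-form and one-form components. The free differential $Q_0$ is the derivation with $Q_0\psi^i=\dot\phi^i$ and $Q_0\phi^i=0$. The BV Laplacian and contraction with a propagator are
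\[
\Delta_L=\iint K_L(\tau-\tau')\,\pi^{ij}\frac{\delta}{\delta\phi^i(\tau)}\frac{\delta}{\delta\psi^j(\tau')},\qquad
\partial_P=\frac12\iint P(\tau-\tau')\,\pi^{ij}\frac{\delta}{\delta\phi^i(\tau)}\frac{\delta}{\delta\phi^j(\tau')} .
\]
The interaction attached to $\gamma$ is $I_\gamma=-\int\psi^i\,(\partial_i\gamma)(\phi)\,d\tau$. For $\gamma=S$ this is the Chern-Simons interaction. We keep the terms $\ell_0$ and $\ell_1$ in it. That causes no convergence problem, since every vertex has exactly one external leg $\psi$.

\begin{prop}[cf.\ \cite{GLL}]\label{prop:qme}
For $0<L\le\infty$ the limit
\[
I[L]=\lim_{\epsilon\to0}\hbar\log\big(e^{\hbar\partial_{P_\epsilon^L}}e^{I_\gamma/\hbar}\big)
\]
exists. It satisfies the quantum master equation $(d_R+Q_0+\hbar\Delta_L)e^{I[L]/\hbar}=0$ if and only if $\gamma$ is a quantization.
\end{prop}

\begin{proof}
Put $g=\gamma(\phi(\tau)+y)$ and $H=-\hbar^{-1}\psi^i(\tau)\,\partial g/\partial y^i$. Edges from a vertex to itself vanish because $P_\epsilon^L(0)=0$. By dominated convergence the limit exists, and $e^{I[L]/\hbar}=\langle e^H\rangle$.

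When both derivatives of $\Delta_L$ fall on one vertex, they give $\pi^{ij}\partial_i\partial_j\gamma=0$. When they fall on two vertices, they give
\[
\hbar\Delta_L\langle e^H\rangle=\pi^{ij}\Big\langle\frac{\partial g}{\partial y^i},\frac{\partial H}{\partial y^j},e^H\Big\rangle_{K_L}.
\]
We also have
\[
Q_0H=-\hbar^{-1}\dot g,\qquad d_RH=\hbar^{-1}\psi^i\,\partial_{y^i}(d_Rg),\qquad [g,H]_\star=\hbar^{-1}\psi^i\,\partial_{y^i}(g\star g).
\]
Lemma \ref{lem:ward} now yields
\[
(d_R+Q_0+\hbar\Delta_L)\langle e^H\rangle=\hbar^{-1}\big\langle\psi^i(\partial_iF)(\phi+y),\,e^H\big\rangle .
\]
This vanishes if $F$ is constant. Conversely, its term linear in $\psi$ is $\hbar^{-1}\int\psi^i(\partial_iF)(\phi)\,d\tau$.
\end{proof}

Thus no counterterms are needed. By \cite[Chapter 2]{Cos1}, a family obtained in this way from a local functional obeys the renormalization group equation and is asymptotically local. So a quantization $\gamma$ defines a quantum BV theory.

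\subsection{Reduction to harmonic fields}\label{sec:obs}

Let $\gamma$ be a quantization. The global quantum observables are the functionals on $\cE$, with $\hbar$ adjoined and with differential $d_R+Q_0+\hbar\Delta_\infty+(I[\infty],-)$. The harmonic fields are those with $\phi$ and $\psi$ constant, and the functions on them form $\Omega$.

Restriction to harmonic fields kills $Q_0$, and it carries $\Delta_\infty$ to $\Delta$ because $K_\infty=1$. By Lemma \ref{lem:count}(1) it carries $I[\infty]$ to $-dS+\hbar\log Z$. Using \eqref{eq:conjS}, the master equation becomes $(\cQ+\hbar\Delta)Z=0$, and restriction is a cochain map onto
\begin{equation}\label{eq:obs}
\big(\Omega[[\hbar]],\ \cQ+\hbar\Delta+\hbar(\log Z,-)\big).
\end{equation}
The differential here is $Z^{-1}\circ(\cQ+\hbar\Delta)\circ Z$.

This map is a quasi-isomorphism. Indeed, filter its kernel by degree in $\psi$ plus order in $\hbar$. The filtration is complete, $Q_0$ lowers it by one, and no other term of the differential lowers it. The Hodge decomposition contracts the kernel for $Q_0$, so the kernel is acyclic.

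\part{Summing the diagrams}

We now show that the higher loops in $Z$ can be removed by an explicit homotopy. From here on $L=\infty$, insertions are independent of $\tau$, and $E$ is arbitrary.

\section{The universal partition function}

\subsection{A Weil algebra}

Let $a$ and $f$ be generic power series in $y$ and $\hbar$, of degrees $1$ and $2$, with values in $\End E$ and scalar modulo $\hbar$. Let $U$ be the free graded commutative $\CC$-algebra on their coefficients. It is graded by weight, and by the degree in which a coefficient of $a$ counts $1$ and a coefficient of $f$ counts $2$. Its bihomogeneous pieces are finite-dimensional, and infinite sums below are taken piece by piece. One should think of $a$ as a connection and of $f$ as its curvature.

Define derivations of $U$ by their effect on the generating series:
\begin{align*}
\delta a&=f-\hbar^{-1}a\star a, & \partial_ja&=\partial a/\partial y^j, & \iota_ja&=0,\\
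\delta f&=-\hbar^{-1}[a,f]_\star, & \partial_jf&=\partial f/\partial y^j, & \iota_jf&=\partial a/\partial y^j.
\end{align*}
The $\partial_j$ commute with all of these, and the $\iota_j$ anticommute with one another. Since $\partial_j(a\star a)=[a,\partial_ja]_\star$, we have $[\delta,\iota_j]=\partial_j$. Hence the operators
\[
\Lambda_U=\tfrac12\pi^{ij}\iota_i\iota_j,\qquad\Delta_U=\pi^{ij}\partial_i\iota_j
\]
satisfy $[\delta,\Lambda_U]=\Delta_U$ and $[\Delta_U,\Lambda_U]=0$.

Write $a_{(-1)}=a_iy^i$ and $f_{(-1)}=f_iy^i$. The universal counterpart of $\cQ+ud$ is
\[
D=\delta+\pi^{ij}(a_i\,\partial_j-f_i\,\iota_j).
\]
It preserves weight and raises degree by one. The second summand commutes with $\Lambda_U$, for the same reason that $\cQ$ commutes with $\Lambda$. Thus $[D,\Lambda_U]=\Delta_U$.

Put $\kappa=\hbar u$, and define
\[
W=\big\langle e^{-f_+/\kappa}\big\rangle,\qquad Y=e^{\kappa\Lambda_U}W .
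\]
The operator $\Lambda_U$ raises weight by two and lowers degree by two. Together with Lemma \ref{lem:count}(2), this shows that $Y$ is well defined and has the form
\begin{equation}\label{eq:Y}
Y=\sum_{w\ge0\text{ even}}\ \sum_{k\ge0}\hbar^{w/2}u^{-k}\,Y_{w,k},
\end{equation}
where $Y_{w,k}\in U$ has weight $w$ and degree $2k$. The weight zero parts of $Y$ and $W$ agree.

\begin{prop}\label{prop:closed}
Each $Y_{w,k}$ satisfies $DY_{w,k}=0$.
\end{prop}

\begin{proof}
Let $H=-f/\kappa$. Then $\delta H=-\hbar^{-1}[a,H]_\star$, $\iota_jH=-\partial_ja/\kappa$ and $\Delta_UH=0$. By Lemma \ref{lem:ward}, with $K_\infty=1$ and $\dot a=0$,
\[
\kappa\Delta_U\langle e^H\rangle=\pi^{ij}\langle\partial_ia,\partial_jH,e^H\rangle=\hbar^{-1}\langle[a,H]_\star,e^H\rangle=-\delta\langle e^H\rangle .
\]
By Lemma \ref{lem:count}(1), $\langle e^H\rangle=e^{H_0}W$ with $H_0=-f_{(-2)}/\kappa$.

We conjugate $\delta+\kappa\Delta_U$ by $e^{H_0}$, using \eqref{eq:conj}. The new first order terms are $\pi^{ij}(a_i\partial_j-f_i\iota_j)$. Since $\delta f_{(-2)}=-\pi^{ij}a_if_j$, the term of order zero is $\kappa^{-1}\pi^{ij}(a_if_j+f_ia_j)=0$. Hence $(D+\kappa\Delta_U)W=0$, and so
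\[
DY=e^{\kappa\Lambda_U}(D+\kappa\Delta_U)W=0 .
\]
Now separate weights and degrees.
\end{proof}

\subsection{Transgression}

The extra terms in $D$ decouple the generators of negative weight.

\begin{lemma}\label{lem:weil}
We have $Da_+=f_+-\hbar^{-1}a_+\star a_+$ and $Df_+=-\hbar^{-1}[a_+,f_+]_\star$.
\end{lemma}

\begin{proof}
The terms $a_{(-2)}$ and $f_{(-2)}$ are central, and bracketing with a scalar linear function satisfies $\{l,-\}=\hbar^{-1}[l,-]_\star$. Therefore
\begin{align*}
Da&=f-\hbar^{-1}a\star a+\hbar^{-1}[a_{(-1)},a]_\star\\
&=f-\hbar^{-1}a_+\star a_++\hbar^{-1}a_{(-1)}\star a_{(-1)},\\
Df&=-\hbar^{-1}[a,f]_\star+\hbar^{-1}[a_{(-1)},f]_\star-\hbar^{-1}[f_{(-1)},a]_\star\\
&=-\hbar^{-1}[a_+,f_+]_\star-\hbar^{-1}[f_{(-1)},a_{(-1)}]_\star .
\end{align*}
In each case the final term has weight $-2$, so it drops out of the part of weight $\ge0$.
\end{proof}

In particular $D^2=0$ on the subalgebra generated by the coefficients of $a_+$ and $f_+$, which is the Weil algebra of the Lie algebra of series of nonnegative weight.

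Let $\cB\subset U$ be the span of the \emph{complete contractions} of coefficients of $a_{>0}$ and $f_+$. These are the expressions in which all $V$-indices are paired by $\pi$ and all matrices are multiplied and traced. The series $W$ is built from such expressions, and $\iota_j$ produces only coefficients of $a$ of positive weight. So $Y_{w,k}\in\cB$.

\begin{prop}\label{prop:acyclic}
The differential $D$ preserves $\cB$, and the part of $\cB$ of any weight $w>0$ is acyclic.
\end{prop}

\begin{proof}
The operator $\hbar^{-1}[a_{(0)},-]_\star$ is the action of an element of $\mathfrak{sp}(V)\oplus\mathfrak{gl}(E)$, and complete contractions are invariant under this Lie algebra. By Lemma \ref{lem:weil}, $D$ therefore agrees on $\cB$ with the derivation $\bar D$ given by
\[
\bar Da_{>0}=f_{>0}-\hbar^{-1}a_{>0}\star a_{>0},\qquad\bar Df_+=-\hbar^{-1}[a_{>0},f_+]_\star .
\]
This derivation preserves $\cB$. So does the odd derivation $h$ defined by $hf_{>0}=a_{>0}$, $hf_{(0)}=0$ and $ha_{>0}=0$. The derivation $T=\bar Dh+h\bar D$ satisfies
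\[
Ta_{>0}=a_{>0},\qquad Tf_{(0)}=0,\qquad Tf_{>0}=f_{>0}+\hbar^{-1}a_{>0}\star a_{>0}.
\]
Thus $T$ multiplies a monomial by its number of factors of positive weight, and adds monomials with more factors from $a$. It is triangular, and invertible on each bihomogeneous piece of $\cB$ of positive weight. Since it commutes with $D$ on $\cB$, a cocycle $z$ of positive weight equals $D(hT^{-1}z)$.
\end{proof}

Hence for $w>0$ we may write
\begin{equation}\label{eq:B}
Y_{w,k}=DB_{w,k},\qquad B_{w,k}\in\cB\text{ of weight $w$ and degree $2k-1$}.
\end{equation}

\section{The equivariant index theorem}

Let $\gamma$ be admissible. Define an algebra map $\chi\colon U\to\Omega[u]$ by
\[
\chi(a)=\gamma(x+y),\qquad\chi(f)=(u\,d\gamma+\hbar^2F')(x+y).
\]
It is a Chern-Weil map, and $\chi(W)=Z^{eq}$ by definition.

\begin{lemma}\label{lem:chi}
We have $\chi\circ\kappa\Lambda_U=t\Lambda\circ\chi$. On $\cB$ we also have $\chi\circ D=(\cQ+ud)\circ\chi$.
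\end{lemma}

\begin{proof}
On generators, $\chi\partial_j=\partial_j\chi$ and $\chi\iota_j=u^{-1}\iota_j\chi$. Since $\kappa/u^2=t$, the first claim follows.

The definition of $F$ and the Bianchi identity give
\[
\chi(\delta a)=(d_R+ud)\chi(a)-\theta_0-\hbar\theta_1,\qquad\chi(\delta f)=(d_R+ud)\chi(f).
\]
The constants $\theta_0$ and $\theta_1$ affect only coefficients of $a_{(-2)}$ and $a_{(0)}$, and these do not occur in elements of $\cB$. Finally $\chi(a_i)=\partial_iS$ and $\chi(f_i)=u\,d(\partial_iS)$, so $\chi$ carries $D-\delta$ to $\cQ-d_R$.
\end{proof}

The series \eqref{eq:Y} contains arbitrarily negative powers of $u$. The next lemma shows that they cancel, in the primitives as well as in $Y$.

\begin{lemma}\label{lem:integral}
Let $w$ be even, and let $z\in\cB$ have weight $w$ and degree $2k$ or $2k-1$. Then
\[
\hbar^{w/2}u^{-k}\chi(z)\in t^{w/2}\,\Omega[u],
\]
and every term of $\chi(z)$ has form degree at least $k-w$.
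\end{lemma}

\begin{proof}
Consider a monomial of $z$. Suppose it has $p$ factors from $a$, $q$ factors from the $\hbar^0$ and $\hbar^1$ parts of $f$, and $s$ factors from the rest of $f$. Then $k=\lceil p/2\rceil+q+s$.

Factors of the first kind have weight at least $1$, and those of the third kind have weight at least $2$. So $w\ge p+2s$, and because $w$ is even,
\[
w/2\ge\lceil p/2\rceil+s .
\]
Each factor of the second kind is sent by $\chi$ to $u$ times a one-form. The monomial therefore contributes a multiple of
\begin{equation}\label{eq:exponent}
\hbar^{w/2}u^{q-k}=t^{w/2}\,u^{\,w/2-\lceil p/2\rceil-s},
\end{equation}
in which the exponent of $u$ is nonnegative. Its form degree is at least $q\ge k-w/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
By Lemma \ref{lem:integral}, the series $\chi(W)=Z^{eq}$, $\chi(Y)$ and
\[
B=\sum_{w>0}\sum_k\hbar^{w/2}u^{-k}\chi(B_{w,k})
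\]
all converge in $\Omega[[u,t]]$. By Lemma \ref{lem:chi} we have $\chi(Y)=e^{t\Lambda}Z^{eq}$.

Lemma \ref{lem:count}(3), with $M_{ij}=d(\partial_i\partial_jS)$ and $N=dS_1$, identifies the image of the weight zero part of $Y$ with $\hat A\cdot\ch$. It is a cocycle by Proposition \ref{prop:closed}. Applying $\chi$ to \eqref{eq:B}, we find
\begin{equation}\label{eq:index}
e^{t\Lambda}Z^{eq}=\hat A\cdot\ch+(\cQ+ud)B .
\end{equation}
For a quantization, multiply by the closed constant $e^{t\vartheta}$ to obtain the last assertion.
\end{proof}

Theorem \ref{thm:eq} has content even at $u=0$, where $\hbar$ vanishes but $t$ does not.

\begin{cor}\label{cor:wheeling}
For every $\fh$, quantizable or not, $\Lambda\hat A$ and $\Theta\hat A$ are cohomologous in $(\Omega,\cQ)$.
\end{cor}

\begin{proof}
Take $\gamma=S$. By \eqref{eq:exponent}, a monomial of $W$ survives at $u=0$ only if $w=2s$. Then its only factors of positive weight are the coefficient of $\hbar^2y^0$ in $f$, whose image is $\Theta$. Hence $Z^{eq}|_{u=0}=e^{-t\Theta}\hat A$. Now take the coefficient of $t$ in \eqref{eq:index}.
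\end{proof}

\begin{remark}\label{rmk:wheeling}
This identity is a known consequence of the wheeling theorem \cite{BLT}; see \cite{HS,Jia} for its use in hyperk\"ahler geometry. It provides a check on our constants. The two-form component of $\hat A$ is $-\frac1{48}\tr\At^2$, and direct computation shows that $\Lambda$ sends it to $\Theta$. It follows that the one-form component of $\Delta\hat A$ is $d\Theta$. So $-dS+\hbar\log\hat A$ solves the master equation only if $\Theta$ is constant.
\end{remark}

\section{Removing the circle action}

There is no ring map from $\CC[[u,t]]$ to $\CC[[\hbar]]$ that fixes $\hbar$ and kills $u$. There is nevertheless a cochain map on forms that does the same job. For $\alpha\in\Omega$, define
\[
\rho(u^it^j\alpha)=
\begin{cases}
\hbar^i\,\dfrac{\omega^{\,j-i}}{(j-i)!}\,\alpha & \text{if } j\ge i,\\[1ex]
0&\text{if } j<i.
\end{cases}
\]
Only finitely many $j$ contribute to a given power of $\hbar$ and a given form degree. So $\rho$ extends to a $\CC[[\hbar]]$-linear map $\Omega[[u,t]]\to\Omega[[\hbar]]$, which is the identity on the subspace $\Omega[[\hbar]]$.

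\begin{lemma}\label{lem:rho}
We have $\rho\circ(\cQ+\hbar\Delta+ud)=(\cQ+\hbar\Delta)\circ\rho$.
\end{lemma}

\begin{proof}
Apply both sides to $u^it^j\alpha$, and put $n=j-i$. If $n<0$, both vanish. If $n\ge0$, the left side is
\[
\hbar^i\frac{\omega^n}{n!}\cQ\alpha+\hbar^{i+1}\frac{\omega^n}{n!}\Delta\alpha+\hbar^{i+1}\frac{\omega^{n-1}}{(n-1)!}\,d\alpha,
\]
with the last term absent for $n=0$. By \eqref{eq:rel}, $\cQ$ commutes with $\omega$ and $\Delta(\omega^n\alpha)=\omega^n\Delta\alpha+n\,\omega^{n-1}d\alpha$. So the right side is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:rel} we have $e^{-t\Lambda}(\cQ+ud)=(\cQ+\hbar\Delta+ud)e^{-t\Lambda}$. Since $Z^{eq}=e^{-t\vartheta}Z$, equation \eqref{eq:index} becomes
\[
Z=e^{t\vartheta}e^{-t\Lambda}(\hat A\cdot\ch)+(\cQ+\hbar\Delta+ud)\big(e^{t\vartheta}e^{-t\Lambda}B\big),
\]
and the first term on the right is a cocycle.

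Apply $\rho$. It fixes $Z$. It replaces $t^n$ by $\omega^n/n!$ in the first term, which turns that term into \eqref{eq:A}. By Lemma \ref{lem:rho}, $\bA$ is a cocycle and
\begin{equation}\label{eq:final}
Z=\bA+(\cQ+\hbar\Delta)\beta,\qquad\beta=\rho\big(e^{t\vartheta}e^{-t\Lambda}B\big)\in\Omega[[\hbar]] .
\end{equation}
Reducing modulo $\hbar$ and using \eqref{eq:oneloop} shows that $\bA|_{\hbar=0}$ is $\cQ$-cohomologous to $\hat A\cdot\ch$.

Now let $E=\CC$. Both $Z$ and $\bA$ have zero-form component $1$. With $\sigma$ the coordinate on $[0,1]$, the element
\[
Z_\sigma=\bA+\sigma(Z-\bA)+d\sigma\,\beta\ \in\ \Omega^*([0,1])\otimes\Omega[[\hbar]]
\]
therefore has a logarithm. By \eqref{eq:final} it is killed by $d_{[0,1]}+\cQ+\hbar\Delta$. So $-dS+\hbar\log Z_\sigma$ solves the quantum master equation over $\Omega^*([0,1])$, and it is the required homotopy.

Finally, multiplication by $Z/\bA$ is an isomorphism from \eqref{eq:obs} to the complex in the theorem, whose differential is $\bA^{-1}\circ(\cQ+\hbar\Delta)\circ\bA$. It sends $1$ to $1$ plus the coboundary of $\beta/\bA$. Composing with the quasi-isomorphism of Section \ref{sec:obs} completes the proof.
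\end{proof}

\section{Two counterexamples}

In this section we prove Theorem \ref{thm:sharp}. Here $R=E=\CC$, so a quantization is a series with $\gamma\star\gamma=0$. The \emph{order} of a monomial is its polynomial degree.

\subsection{An anomalous target}

Let $i$ range over $\{1,2,3\}$, read cyclically. Let $V$ have Darboux coordinates $(q_i,p_i)$, $(c_i,b_i)$ and $(\xi,\eta)$. Conjugate coordinates have opposite degrees, and
\[
|q_i|=10^i,\qquad|c_i|=1-|q_i|-|p_{i+1}|,\qquad|\xi|=10^4+1 .
\]
Thus $q_i,p_i$ are even and the other coordinates are odd. Put
\[
m_i=c_i\,q_i\,p_{i+1},\qquad s=m_1+m_2+m_3,\qquad S=\xi\eta\,s .
\]
We have $\{m_i,m_i\}=0$, and the three brackets $\{m_i,m_{i+1}\}=\pm c_ic_{i+1}q_ip_{i+2}$ are linearly independent.

Since $(\xi\eta)\star(\xi\eta)=\hbar^2/4$, we get $S\star S=\frac{\hbar^2}4\,s\star s$. Hence $\{S,S\}=0$, so the quintic $S$ defines an $L_\infty$ algebra with only $\ell_4$ nonzero. Moreover $\Theta=\frac18\{s,s\}$ is nonzero and has order $4$.

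\begin{lemma}\label{lem:degrees}
The only monomials of degree $1$ and order at most $3$ are $m_1,m_2,m_3$.
\end{lemma}

\begin{proof}
The degree of each coordinate has the form $\nu+\sum_{l=1}^4n_l10^l$ with $\nu,n_l\in\{0,\pm1\}$. A product of at most three coordinates therefore has degree $1$ only if the $\nu$ add up to $1$ and each $n_l$ adds up to $0$.

So $\xi$ and $\eta$ occur together or not at all, and there is one more $c$ than there are $b$'s. If the monomial contains a single $c_i$, the conditions on the $n_l$ force it to be $m_i$. Otherwise it is $c_ic_jb_k$ with $i\ne j$. The numbers $r_i=|c_i|-1$ add up to zero, so we would need $r_k=r_i+r_j=-r_l$, where $l$ is the index other than $i$ and $j$. But the $r_i$ are $90$, $900$ and $-990$, so this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
A quantization would satisfy
\[
\{S,S_1\}=0,\qquad\{S,S_2\}+\tfrac12\{S_1,S_1\}+\Theta=0 .
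\]
By Lemma \ref{lem:degrees}, $S_2$ has order at least $3$, and $S_1=\sum\lambda_im_i$ up to terms of order at least $4$. The order $6$ part of the first equation is
\[
\xi\eta\sum_i(\lambda_i+\lambda_{i+1})\{m_i,m_{i+1}\}=0 .
\]
So $\lambda_i+\lambda_{i+1}=0$ for all three $i$, which forces $\lambda=0$. Both brackets in the second equation then have order at least $6$, and they cannot cancel $\Theta$.
\end{proof}

\subsection{Negative cyclic homology sees more than the periods}

Let $V$ have Darboux coordinates $(q,p)$ of degree $0$ and $(c,b)$ of degrees $(1,-1)$, and put $S=c\,pq$. Up to signs, $\cQ$ sends $q,p,b,c$ to $cq,\,cp,\,pq,\,0$, the signs for $q$ and $p$ being opposite. Thus $\cQ$ raises order by one. Counting each differential along with its coordinate, $\cQ$ also preserves the numbers $\#q-\#p$ and $\#p+\#b$. Note that $\Lambda\omega=0$, since $\Lambda\omega$ is half the superdimension of $V$.

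\begin{lemma}\label{lem:coefficient}
If $\alpha\in\Omega$ and $\cQ\alpha=0$, then the coefficient of $c$ in $\Lambda\alpha$ is zero.
\end{lemma}

\begin{proof}
Only the monomials $c\,dp\,dq$ and $c\,db\,dc$ contribute to this coefficient. We may therefore assume that $\alpha$ is a two-form of order $3$ with $\#q=\#p$ and $\#p+\#b=1$. Such forms are spanned by
\[
c\,\omega,\qquad c\,db\,dc,\qquad p\,dq\,dc,\qquad q\,dp\,dc,\qquad b\,(dc)^2 .
\]
The first is $\cQ$-closed. The last three are sent by $\cQ$ to multiples of $pq\,(dc)^2$, whereas $\cQ(c\,db\,dc)=\pm c\,d(pq)\,dc$. So $c\,db\,dc$ does not occur when $\alpha$ is written in this basis. The other four elements are killed by $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Both $S$ and $S+\hbar^2c$ have $\star$-square zero, because $c\star c=0$. If $Z$ is the partition function of the first, then that of the second is $e^{-\hbar\,dc}Z$. Both are killed by $d$ and by $\cQ+\hbar\Delta$.

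Suppose their difference is $(\cQ+\hbar\Delta+ud)(\alpha+\hbar\alpha'+u\alpha''+\cdots)$. The coefficients of $1$, $u$ and $\hbar$ give
\[
\cQ\alpha=0,\qquad d\alpha+\cQ\alpha''=0,\qquad\Delta\alpha+\cQ\alpha'=-dc\cdot\hat A .
\]
As $\Delta\alpha=d\Lambda\alpha-\Lambda d\alpha$, we obtain
\[
d\Lambda\alpha+\cQ(\Lambda\alpha''+\alpha')=-dc\cdot\hat A .
\]
The image of $\cQ$ contains no terms of order one. So the coefficient of $c$ in $\Lambda\alpha$ is $-1$, contradicting Lemma \ref{lem:coefficient}.
\end{proof}

\appendix

\section{Signs and gluing}\label{app}

Differentials have degree $+1$, brackets of operators are graded commutators, and power series are completed in each cohomological degree separately.

In Sections 2 through 6, every map is assembled from the tensors $\pi$ and $\omega$, the duality between $E$ and $E^\vee$, and permutations of tensor factors. The proofs use only the symmetry of these tensors and the fact that $\pi$ and $\omega$ are inverse. They never use the value of $\dim V$ or $\dim E$. They are thus computations in the symmetric monoidal category of graded vector spaces, and they hold for graded $V$ and $E$ with the Koszul signs inserted. In particular, $\tr$ denotes the supertrace.

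To treat a manifold $X$, one replaces $R$ by a sheaf of commutative dg algebras such as $\Omega^*_X$, as in \cite{GG,GLL}. The spaces $V$ and $E$ become graded vector bundles, and the text describes the situation in a local frame in which the symplectic form is constant.

A change of frame acts linearly on $\gamma$ and adds a connection term to it. That term is a quadratic function of $x$ at order $\hbar^0$, plus a constant matrix at order $\hbar^1$. Its Moyal bracket is exactly the linear action of $\mathfrak{sp}(V)\oplus\mathfrak{gl}(E)$, so $F$ and $\cQ$ do not depend on the frame. The connection term also drops out of $\chi(a_{>0})$ and $\chi(f_+)$, whose coefficients are therefore tensors. Hence $\chi$ is independent of the frame on $\cB$.

It follows that $Z$, $Z^{eq}$, $\hat A$, $\ch$, $\bA$ and the primitives $B$ and $\beta$ are global sections. So \eqref{eq:index}, \eqref{eq:final} and the homotopy $Z_\sigma$ hold globally. In this setting the global quantum observables are the sections of the sheaf of complexes \eqref{eq:obs}, and the classical term $-dS$ of the effective action is recorded invariantly by $\cQ$.

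\begin{thebibliography}{BGNT}

\bibitem[Ama]{Ama} A. Amabel, \emph{Genera from an algebraic index theorem for supermanifolds}, arXiv:2204.05920.

\bibitem[BLT]{BLT} D. Bar-Natan, T. T. Q. Le and D. Thurston, \emph{Two applications of elementary knot theory to Lie algebras and Vassiliev invariants}, Geom. Topol. \textbf{7} (2003).

\bibitem[BGNT]{BGNT} P. Bressler, A. Gorokhovsky, R. Nest and B. Tsygan, \emph{Deformation quantization of gerbes}, arXiv:math/0512136.

\bibitem[BNT]{BNT} P. Bressler, R. Nest and B. Tsygan, \emph{Riemann-Roch theorems via deformation quantization, I, II}, Adv. Math. \textbf{167} (2002).

\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. \textbf{28} (1988).

\bibitem[Car]{Car} H. Cartan, \emph{La transgression dans un groupe de Lie et dans un espace fibr\'e principal}, Colloque de topologie, Bruxelles, 1950.

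\bibitem[CFW]{CFW} A. Cattaneo, G. Felder and T. Willwacher, \emph{The character map in deformation quantization}, Adv. Math. \textbf{228} (2011).

\bibitem[Cos1]{Cos1} K. Costello, \emph{Renormalization and effective field theory}, Mathematical Surveys and Monographs 170, Amer. Math. Soc., 2011.

\bibitem[Cos2]{Cos2} K. Costello, \emph{A geometric construction of the Witten genus, I}, arXiv:1006.5422.

\bibitem[DR]{DR} V. Dolgushev and V. Rubtsov, \emph{An algebraic index theorem for Poisson manifolds}, arXiv:0711.0184.

\bibitem[Eng]{Eng} M. Engeli, \emph{Traces in deformation quantization and a Riemann-Roch-Hirzebruch formula for differential operators}, thesis, ETH Z\"urich, 2008.

\bibitem[Fed]{Fed} B. Fedosov, \emph{Deformation quantization and index theory}, Akademie Verlag, 1996.

\bibitem[FFS]{FFS} B. Feigin, G. Felder and B. Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. \textbf{127} (2005).

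\bibitem[GG]{GG} O. Gwilliam and R. Grady, \emph{One-dimensional Chern-Simons theory and the $\hat A$ genus}, arXiv:1110.3533.

\bibitem[GLL]{GLL} R. Grady, Q. Li and S. Li, \emph{Batalin-Vilkovisky quantization and the algebraic index}, Adv. Math. \textbf{317} (2017), arXiv:1507.01812.

\bibitem[GLX]{GLX} Z. Gui, S. Li and K. Xu, \emph{Geometry of localized effective theories, exact semi-classical approximation and the algebraic index}, Comm. Math. Phys. \textbf{382} (2021), arXiv:1911.11173.

\bibitem[HS]{HS} N. Hitchin and J. Sawon, \emph{Curvature and characteristic numbers of hyperk\"ahler manifolds}, arXiv:math/9908114.

\bibitem[Jia]{Jia} C. Jiang, \emph{Positivity of Riemann-Roch polynomials and Todd classes of hyperk\"ahler manifolds}, arXiv:2008.04685.

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Rozansky-Witten invariants via formal geometry}, Compositio Math. \textbf{115} (1999).

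\bibitem[NT]{NT} R. Nest and B. Tsygan, \emph{Algebraic index theorem}, Comm. Math. Phys. \textbf{172} (1995).

\bibitem[Pri]{Pri} J. P. Pridham, \emph{Deformation quantisation for unshifted symplectic structures on derived Artin stacks}, arXiv:1604.04458.

\bibitem[Yan]{Yan} D. Yan, \emph{Hodge structure on symplectic manifolds}, Adv. Math. \textbf{120} (1996).

\end{thebibliography}

\end{document}
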